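\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\nutilde}{\tilde{\nu}}
\newcommand{\nablabar}{\overline{\nabla}}
\newcommand{\Dcheck}{\check D}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
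\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normal Functions over Subvarieties of $\cA_g$]
{Normal Functions over Subvarieties of the Moduli Space of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a smooth variety of positive dimension that parameterizes a family
of principally polarized abelian varieties of dimension $g$, and let $\bH$ be
the variation of Hodge structure formed by their first rational cohomology
groups. Call the family \emph{Hodge generic} if $S\to\cA_g$ is generically
finite onto its image and the monodromy of $\bH$ is Zariski dense in
$\Sp_{2g}$.

A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$ determines an
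irreducible representation of $\Sp_{2g}$, and so a summand of
$\bH^{\otimes|\lambda|}$. When $m$ is a positive integer of the same parity as
$|\lambda|$, write $\bV_{\lambda,m}$ for the Tate twist of this summand that has
weight $-m$. Its space of \emph{normal functions} is
$$
\NF(S,\bV_{\lambda,m}):=\Ext^1_{\MHS(S)}(\Q,\bV_{\lambda,m}),
$$
where $\MHS(S)$ is the category of admissible variations of mixed Hodge
structure. Homologically trivial cycles on powers of the fibers give normal
functions with $m=1$, and higher Chow cycles give normal functions with $m>1$.
The variation $\bH(1)$ is exceptional: its normal functions are sections of the
family, and these abound after base change. The next example is the primitive
third cohomology $\Lambda^3_0\bH(2)$, which carries the normal function of the
Ceresa cycle over $\cM_g$.

Nori \cite{nori} proved that if $g\ge4$ and $S$ dominates $\cA_g$, then
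$\bV_{\lambda,1}$ has no non-zero normal functions when $|\lambda|>1$. Keast and
Kerr \cite[\S1]{keast-kerr} ask which subvarieties of $\cA_g$ do support such a
normal function after a generically finite base change, and they study the
question for locally symmetric subvarieties. Our first result applies to every
Hodge generic subvariety and every variation $\bV_{\lambda,m}$.

\begin{bigtheorem}
\label{thm:bound}
Suppose that $S$ is the base of a Hodge generic family, that $\lambda\neq0$, and
that $\NF(S,\bV_{\lambda,m})\neq0$. Then
$$
\dim S\le\sum_{i\in I}(g+1-i)
$$
for every subset $I$ of $\{1,\dots,g\}$ that satisfies
\begin{equation}
\label{eqn:condition}
\sum_{i\in I}\lambda_i-\sum_{i\notin I}\lambda_i\ge4-m.
\end{equation}
\end{bigtheorem}

The bound is attained by three classical normal functions:
\begin{center}
\begin{tabular}{lcccc}
cycle & $\lambda$ & $m$ & $I$ & $\dim S$\\ \hline
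Ceresa, on jacobians \cite{ceresa} & $(1^3)$ & $1$ & $\{1,2,3\}$ & $3g-3$\\
Collino, hyperelliptic case \cite{collino} & $(1^2)$ & $2$ & $\{1,2\}$ & $2g-1$\\
Fano, for cubic threefolds \cite{cnp} & $(1^5)$ & $1$ & $\{2,3,4,5\}$ & $10$
\end{tabular}
\end{center}
It also gives a bound that is independent of $\lambda$. This extends Nori's
theorem from $\cA_g$ itself to Hodge generic subvarieties of a little more than
half its dimension.

\begin{bigcorollary}
\label{cor:uniform}
Suppose that $S$ is the base of a Hodge generic family and that $\lambda\neq0$.
If $\bV_{\lambda,m}$ is neither $\bH(1)$ nor $\Lambda^3_0\bH(2)$ and has a
non-zero normal function over $S$, then
$$
\dim S\le g+\lfloor g^2/4\rfloor.
$$
When $g\ge6$, the same bound holds for $\Lambda^3_0\bH(2)$.
\end{bigcorollary}

We do not expect these bounds to be sharp for all $\lambda$. In particular, we
do not know whether Corollary~\ref{cor:uniform} holds with a bound that is
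linear in $g$. Some hypothesis on the monodromy is needed, as the genus 3 Ceresa
cycle gives a normal function over a cover of $\cA_3\times\cA_{g-3}$.

For curves of genus 4 we obtain a complete answer. Hain \cite{hain:msri}
determined the normal functions over moduli spaces of curves of genus $\ge3$
with a level structure. An algebraic cycle on a very general jacobian, however,
may be defined only over a ramified cover of $\cM_g$, and such covers can carry
more. In genus 3 they carry infinitely many independent normal functions
\cite{nori:threefold}. This does not happen in genus 4.

\begin{bigtheorem}
\label{thm:genus4}
Suppose that $S\to\cM_4$ is dominant and generically finite. Then
$\NF(S,\Lambda^3_0\bH(2))$ is one dimensional and is spanned by the normal
function of the Ceresa cycle. All other $\bV_{\lambda,m}$ with $\lambda\neq0$,
apart from $\bH(1)$, have no non-zero normal functions over $S$.
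\end{bigtheorem}

These results restrict Griffiths groups. The \emph{reduced Abel--Jacobi map} of
a smooth projective variety $X$ is obtained from the usual one by tensoring with
$\Q$ and dividing $H^{2p-1}(X)$ by its largest Hodge substructure of level one.
It is defined on homologically trivial cycles modulo algebraic equivalence. The
\emph{number of moduli} of a principally polarized abelian variety is the
transcendence degree over $\Q$ of its moduli point.

\begin{bigcorollary}
\label{cor:cycles}
Let $A$ be a principally polarized abelian variety of dimension $g$ with Hodge
group $\Sp_{2g}$ and $d$ moduli.
\begin{enumerate}
\item If $d>(2g+7)^2/24$, then the reduced Abel--Jacobi maps of $A$ vanish.
\item If $g\ge6$ and $d>g+\lfloor g^2/4\rfloor$, then those of all powers of $A$
vanish.
\item If $A$ is the jacobian of a very general curve of genus 4, then the images
of its reduced Abel--Jacobi maps in codimensions 2 and 3 are one dimensional.
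\end{enumerate}
\end{bigcorollary}

The proofs in \cite{nori,keast-kerr} compute Koszul cohomology, which requires
knowing the tangent spaces of the image of $S$ in $\cA_g$. The proof of
Theorem~\ref{thm:bound} needs no such information. We observe that one period of
a normal function is constant along each arc in $S$ whose Hodge filtration stays
in a suitable Schubert cell. If $S$ is too large, such arcs exist, and the extra
equation contradicts the mixed Ax--Schanuel theorem of Gao--Klingler
\cite{gao-klingler} and Chiu \cite{chiu}. The principle that Griffiths
transversality forces atypical intersections is due to Baldi, Klingler and Ullmo
\cite{bku}. Khelifa \cite{khelifa} has obtained dimension bounds in a similar
spirit for pure variations of level at least 3. Ax--Schanuel theorems have been
applied to normal functions by Gao and Zhang \cite{gao-zhang} and by Voisin
\cite{voisin}.

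Corollary~\ref{cor:uniform} reduces Theorem~\ref{thm:genus4} to the case of
$\Lambda^3_0\bH(2)$. There we show that Griffiths transversality is a
differential equation of finite type, so that normal functions cannot ramify
away from the hyperelliptic locus. We then regard their infinitesimal invariants
as vector-valued modular forms and show that these lie in a space of dimension
at most one. Hain \cite[\S10]{hain:rank} used an argument of this last kind to
identify the invariant of the Ceresa cycle in genus 3.

\subsection{Overview}

Part~\ref{part:prelims} recalls what we need about normal functions and puts the
Ax--Schanuel theorem in a convenient form. Theorem~\ref{thm:bound} and its
consequences for general $g$ are proved in Part~\ref{part:bound}.
Part~\ref{part:genus4} is devoted to genus 4.

\subsection{Conventions}

Varieties are irreducible, quasi-projective and defined over $\C$. Hodge
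structures have rational coefficients, so torsion normal functions count as
zero. An \emph{arc} through a point $s$ is a germ of a non-constant holomorphic
map from a disk that takes $0$ to $s$.

\part{Preliminaries}
\label{part:prelims}

Throughout this part, $S$ is the base of a Hodge generic family and
$\bV=\bV_{\lambda,m}$ with $\lambda\neq0$. The fibers of $\bH$ and $\bV$ over a
base point are $H$ and $V$. We use the flat connection to identify nearby fibers
with them.

\section{Normal functions and their monodromy}

\subsection{Local lifts}

Set $\cV=\bV\otimes\cO_S$. A normal function $\nu$ determines a section of
$\cV/(F^0\cV+\bV)$. Locally this lifts to a holomorphic section $\nutilde$ of
$\cV$, and Griffiths transversality for the extension says that
\begin{equation}
\label{eqn:horizontal}
\nabla\nutilde\in\Omega^1_S\otimes F^{-1}\cV.
\end{equation}
Recall that $F^pV^\vee$ is the annihilator of $F^{1-p}V$. The normal function of
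a family of homologically trivial cycles is admissible; see
\cite[\S11.2]{hain:rank}.

\subsection{The monodromy group}

Fix normal functions $\nu_1,\dots,\nu_n$ of $\bV$ that are linearly independent
over $\Q$. Together they define an admissible extension
$$
0\to\bV^n\to\bE\to\Q\to0.
$$
The Zariski closure $G$ of the monodromy group of $\bH\oplus\bE$ is a subgroup
of $V^n\rtimes\Sp(H)$. The following fact is standard.

\begin{lemma}
\label{lem:monodromy}
We have $G=V^n\rtimes\Sp(H)$.
\end{lemma}

\begin{proof}
Since $G$ surjects onto $\Sp(H)$, its intersection with $V^n$ is a
subrepresentation. Suppose that it is proper. As $V$ is absolutely irreducible,
it is killed by a non-zero map $(v_i)\mapsto\sum a_iv_i$ with $a_i\in\Q$. The
image of $G$ in $V\rtimes\Sp(H)$ is then isomorphic to $\Sp(H)$. So the
extension $\bE'$ defined by $\sum a_i\nu_i$ splits as a local system. Since
$H^0(S,\bV)=0$, the map $H^0(S,\bE')\to\Q$ is an isomorphism. By the theorem of
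the fixed part \cite{steenbrink-zucker}, $H^0(S,\bE')$ is a constant
subvariation of $\bE'$. Thus $\sum a_i\nu_i=0$, a contradiction.
\end{proof}

\section{The Ax--Schanuel theorem}

Let $X$ be the grassmannian of lagrangian subspaces of $H_\C$. Each point of $X$
is a Hodge filtration of $H_\C$ and induces one of $V_\C$. Let $\Dcheck$ be the
total space of the vector bundle over $X$ with fibers $(V_\C/F^0)^n$. It is
homogeneous under $G(\C)$. The period map of $\bH\oplus\bE$ is given locally by
$$
P=(F^1H,\nutilde_1,\dots,\nutilde_n),
$$
which takes values in $\Dcheck$. Analytic continuation of its graph gives an
analytic subset $\Sigma$ of $S\times D$, where $D\subset\Dcheck$ is the part
that lies over the Siegel upper half plane.

We use two general theorems, which we state for the variation $\bH\oplus\bE$. The
\emph{monodromy group} $N_{S'}\subseteq G$ of a subvariety $S'$ of $S$ is the
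identity component of the Zariski closure of the monodromy over the smooth locus
of $S'$.

\begin{theorem}[Andr\'e {\cite[\S5, Thm.~1]{andre}}]
\label{thm:andre}
The group $N_{S'}$ is a normal subgroup of the generic Mumford--Tate group of
the restriction of the variation to $S'$.
\end{theorem}

\begin{theorem}[Gao--Klingler {\cite[Thm.~1.1]{gao-klingler}}, Chiu \cite{chiu}]
\label{thm:as}
Let $\sZ$ be an irreducible analytic subset of $\Sigma$, let
$\sZ^{\mathrm{Zar}}$ be its Zariski closure in $S\times\Dcheck$, and let $S'$ be
the Zariski closure of its image in $S$. If $z$ is a point of its image in $D$,
then
$$
\dim\sZ^{\mathrm{Zar}}-\dim\sZ\ge\dim N_{S'}(\C)\cdot z.
$$
\end{theorem}

Call $s\in S$ \emph{very general} if $S\to\cA_g$ is an immersion at $s$ and the
Mumford--Tate group of the fiber of $\bH\oplus\bE$ over $s$ is the generic one.
The other points lie in a countable union of proper analytic subsets.

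\begin{proposition}
\label{prop:arcs}
Suppose that $\gamma$ is an arc through a very general point $s$ of $S$. If an
algebraic subvariety $Z$ of $\Dcheck$ contains $P(\gamma)$, then
$$
\codim Z<\dim S.
$$
\end{proposition}

\begin{proof}
We may assume that $Z$ is closed. Let $\sZ$ be an irreducible component of
$\Sigma\cap(S\times Z)$ that contains the graph of $P$ over $\gamma$, and let
$S'$ be as in Theorem~\ref{thm:as}. Since $S'$ contains $s$, it has the same
generic Mumford--Tate group as $S$. This group contains $G$, so $N_{S'}$ is
normal in $G$ by Theorem~\ref{thm:andre}.

The period map of $\bH$ is not constant on $S'$, so $\bH$ has infinite monodromy
there. The image of $N_{S'}$ in $\Sp(H)$ is therefore a non-trivial connected
normal subgroup, and so is all of $\Sp(H)$. By normality, $N_{S'}$ contains the
commutators $[N_{S'},V^n]=V^n$. Thus $N_{S'}=G$. Theorem~\ref{thm:as} now gives
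$$
\dim S+\dim Z-1\ge\dim\sZ^{\mathrm{Zar}}-\dim\sZ\ge\dim\Dcheck,
$$
which is the assertion.
\end{proof}

\part{The dimension bound}
\label{part:bound}

In this part we construct the subvarieties $Z$ to which
Proposition~\ref{prop:arcs} will be applied. They are hypersurfaces in the
restriction of $\Dcheck$ to a Schubert cell.

\section{Schubert cells and highest weight vectors}
\label{sec:schubert}

Choose a symplectic basis $e_{\pm1},\dots,e_{\pm g}$ of $H_\C$, with $e_i$ dual
to $e_{-i}$. Let $B$ be the Borel subgroup that stabilizes the flag
$$
\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\dots\subset
\langle e_1,\dots,e_g\rangle.
$$
For a subset $I$ of $\{1,\dots,g\}$, let $W_I$ be the lagrangian spanned by the
$e_i$ with $i\in I$ and the $e_{-i}$ with $i\notin I$. Its orbit $X_I=B\cdot W_I$
is a smooth locally closed subvariety of $X$.

\begin{lemma}
\label{lem:codim}
The codimension of $X_I$ in $X$ is $c(I):=\sum_{i\in I}(g+1-i)$.
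\end{lemma}

\begin{proof}
Let $\epsilon_i$ be the weight of $e_i$ under the diagonal torus. The weights of
$W_I$ are $\mu_i=\epsilon_i$ for $i\in I$ and $\mu_i=-\epsilon_i$ for
$i\notin I$. Those of the tangent space $S^2W_I^\vee$ of $X$ are the roots
$-\mu_i-\mu_j$ with $i\le j$. The tangent space of the orbit is spanned by the
weight vectors whose root is positive. The root $-\mu_i-\mu_j$ is negative
exactly when $i\in I$, and for each such $i$ there are $g+1-i$ values of $j$.
\end{proof}

The dual of $\bV=\bV_{\lambda,m}$ is a summand of
$\bH^{\otimes|\lambda|}(r)$, where $r=(|\lambda|-m)/2$. Let
$\alpha\in V_\C^\vee$ be a highest weight vector for $B$.

\begin{lemma}
\label{lem:level}
If $I$ satisfies \eqref{eqn:condition}, then $\alpha\in F^2V^\vee$ at every
point of $X_I$.
\end{lemma}

\begin{proof}
Since $B$ preserves the line $\C\alpha$, it suffices to check this at $W_I$. A
vector of weight $\lambda$ in $H_\C^{\otimes|\lambda|}$ is a linear combination
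of products of basis vectors in which each $e_i$, $i>0$, occurs $\lambda_i$
times. So $\alpha\in F^pV^\vee$, where
$$
p=\sum_{i\in I}\lambda_i-r
=\frac12\Big(m+\sum_{i\in I}\lambda_i-\sum_{i\notin I}\lambda_i\Big).
$$
Condition \eqref{eqn:condition} says that $p\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}

Let $\nu$ be a non-zero normal function of $\bV$, and suppose that
$\dim S>c:=c(I)$. Replace $S$ by a general linear section of dimension $c+1$.
The map to $\cA_g$ remains generically finite onto its image. By the Lefschetz
theorem for smooth quasi-projective varieties, the monodromy group is unchanged.
So the family is still Hodge generic and, by Lemma~\ref{lem:monodromy}, $\nu$ is
still non-zero. We use the notation of Part~\ref{part:prelims} with $n=1$.

Let $s$ be a very general point. Choose the symplectic basis of
Section~\ref{sec:schubert} so that $W_I$ is the Hodge filtration $F^1H$ at $s$.
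Near $s$, the condition $F^1H\in X_I$ is given by $c$ holomorphic equations.
Since $\dim S=c+1$, it holds along some arc $\gamma$ through $s$.

Regard $\alpha$ as a flat section of $\cV^\vee$ near $s$. By
Lemma~\ref{lem:level}, it annihilates $F^{-1}\cV$ along $\gamma$. So
\eqref{eqn:horizontal} implies that
$$
d\langle\alpha,\nutilde\rangle=\langle\alpha,\nabla\nutilde\rangle=0
$$
on $\gamma$. Thus $\langle\alpha,\nutilde\rangle$ is a constant $a$ on $\gamma$,
and $P(\gamma)$ is contained in
$$
Z=\{(W,v)\in\Dcheck: W\in X_I,\ \langle\alpha,v\rangle=a\}.
$$
At each point of $X_I$, the vector $\alpha$ defines a non-zero linear form on
$V_\C/F^0$. So $Z$ is an algebraic subvariety of codimension $c+1=\dim S$. This
contradicts Proposition~\ref{prop:arcs}. \qed

\subsection{Proof of Corollary~\ref{cor:uniform}}

Let $I$ consist of $1$ and the even integers in $\{1,\dots,g\}$. Then
$c(I)=g+\lfloor g^2/4\rfloor$. With the convention that $\lambda_{g+1}=0$, the
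left side of \eqref{eqn:condition} is
$$
\lambda_1+(\lambda_2-\lambda_3)+(\lambda_4-\lambda_5)+\cdots.
$$
This is at least $\lambda_1$ and has the parity of $m$. So
\eqref{eqn:condition} holds if $m\ge2$, and also if $m=1$ and $\lambda_1\ge2$.

In the remaining cases $m=1$ and $\lambda=(1^{2k+1})$, where $k\ge1$ as
$\bH(1)$ is excluded. Here we take $I=\{k,k+1,\dots,2k+1\}$. The left side of
\eqref{eqn:condition} is $3$, and so
\begin{equation}
\label{eqn:primitive}
\dim S\le\tfrac12(k+2)(2g+1-3k).
\end{equation}
Subtracting the right side from $g+g^2/4$ leaves
$$
(g/2-k-1)^2+\tfrac12(k^2+k-4).
$$
This is non-negative when $k\ge2$, and also when $k=1$ and $g\ge6$. \qed

\subsection{Algebraic cycles}
\label{sec:cycles}

Here we prove the first two assertions of Corollary~\ref{cor:cycles}. Let $S_0$
be the smallest subvariety of $\cA_g$ that is defined over $\overline\Q$ and
contains the moduli point of $A$. It has dimension $d$. Let $K\subset\C$ be the
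algebraic closure of the field of moduli of $A$.

A homologically trivial cycle on a power of $A$ is algebraically equivalent to
one that is defined over $K$, because the components of Chow varieties are
defined over $K$. The latter spreads to a family of homologically trivial cycles
over a smooth variety $S$ that is generically finite over $S_0$, with $A$ as one
of the fibers. Since $d>0$ and $A$ has Hodge group $\Sp_{2g}$, Andr\'e's
normality theorem for $\bH$ implies that the family is Hodge generic.

The variation of weight $-1$ in which the normal function of the cycle takes its
values is a direct sum of variations $\bV_{\lambda,1}$. The reduced Abel--Jacobi
invariant is the value at $A$ of the components with $|\lambda|>1$. So the
second assertion follows from Corollary~\ref{cor:uniform}. Only the partitions
$(1^{2k+1})$ occur in the odd cohomology of $A$ itself. The first assertion thus
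follows from \eqref{eqn:primitive} and the inequality
$$
\tfrac16(3k+6)(2g+1-3k)\le\tfrac1{24}(2g+7)^2.
$$

\part{Curves of genus 4}
\label{part:genus4}

When $g=4$ the bound in Corollary~\ref{cor:uniform} is $8$, whereas
$\dim\cM_4=9$. This proves the second assertion of Theorem~\ref{thm:genus4}. In
this part we prove the first. From now on $\bV=\Lambda^3_0\bH(2)$.

\section{Normal functions in genus 4 are unramified}

Let $M$ be the moduli space of non-hyperelliptic curves of genus 4 with a level
3 structure. It is a smooth variety. We are free to replace $S$ by a generically
finite cover of an open subset, since by Lemma~\ref{lem:monodromy} this does not
kill any normal function. So we may assume that $S$ maps to $M$.

\subsection{Some representation theory}

Let $C$ be a non-hyperelliptic curve of genus 4. Set $W=H^0(\omega_C)$, and let
$Q\subset S^2W$ be the line spanned by the equation $q$ of the quadric that
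contains the canonical curve. By Noether's theorem the cotangent space of $M$ is
$\Omega=S^2W/Q$. Set
$$
R=S^3W/(Q\cdot W)\quad\text{and}\quad L=\det W.
$$
The same letters will denote the corresponding vector bundles over $M$.

Write $V^p$ for $\Gr^p_FV$. Then
$$
V^{-2}=\Lambda^3W^\vee=W\otimes L^{-1},\qquad
V^{-1}=\ker\{W\otimes\Lambda^2W^\vee\to W^\vee\}.
$$
The connection induces a complex
\begin{equation}
\label{eqn:curve-complex}
V^0\xrightarrow{\ \nablabar\ }\Omega\otimes V^{-1}
\xrightarrow{\ \nablabar\ }\Lambda^2\Omega\otimes V^{-2}.
\end{equation}
It is a quotient of the corresponding complex for $\cA_4$,
\begin{equation}
\label{eqn:siegel-complex}
V^0\to S^2W\otimes V^{-1}\to\Lambda^2S^2W\otimes V^{-2},
\end{equation}
which is a complex of $\GL(W)$ modules. We need the fact, due to Nori
\cite[\S7]{nori}, that \eqref{eqn:siegel-complex} is exact in the middle. It is
a case of Kostant's theorem on Lie algebra cohomology; see also
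\cite[\S2.4]{keast-kerr}.

\begin{lemma}
\label{lem:exact}
The sequence
$$
0\to V^{-1}\xrightarrow{\ \nablabar\ }\Omega\otimes V^{-2}
\xrightarrow{\ \mu\ }R\otimes L^{-1}\to0
$$
is exact, where $\mu$ is induced by the multiplication $S^2W\otimes W\to S^3W$.
\end{lemma}

\begin{proof}
The $\GL(W)$ module $V^{-1}\otimes L$ is irreducible with highest weight
$(2,1,0,0)$. The non-zero equivariant map $V^{-1}\otimes L\to S^2W\otimes W$
therefore identifies it with the kernel of multiplication. Since multiplication
maps $Q\otimes W$ isomorphically onto $Q\cdot W$, the resulting short exact
sequence stays exact when we divide by these two subspaces.
\end{proof}

\subsection{The differential equation}

Let $\sS$ be the sheaf on $M$ of holomorphic sections $u$ of $\cV/F^0\cV$ for
which $\nabla u$ vanishes in $\Omega\otimes\cV/F^{-1}\cV$. By
\eqref{eqn:horizontal}, a normal function over $S$ determines a section of the
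pullback of $\sS/\bV$, once $S$ has been shrunk so that $S\to M$ is \'etale.

\begin{proposition}
\label{prop:finite-type}
The sheaf $\sS$ is a local system of finite rank on $M$.
\end{proposition}

\begin{proof}
Given a local section $f$ of $V^{-2}$, lift it to a section $u$ of $\cV/F^0\cV$
and set $\partial f=\mu(\nabla u)$. By Lemma~\ref{lem:exact} this does not
depend on the lift, and $\partial f=0$ if and only if $f$ has a lift in $\sS$,
which is then unique. So $\sS$ is the kernel of the first order linear
differential operator
$$
\partial:W\otimes L^{-1}\to R\otimes L^{-1}.
$$
Its symbol at a covector $\eta\in S^2W/Q$ is multiplication by $\eta$. The
canonical curve is irreducible and non-degenerate, so $q$ is irreducible and
$S^\bullet W/(q)$ is a domain. The symbol is thus injective for every
$\eta\neq0$.

It follows that the characteristic variety of the coherent $\sD$-module defined
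by the equation $\partial f=0$ lies in the zero section. Such a module is a
vector bundle with a flat connection \cite[\S2.2]{htt}, so its solutions form a
local system.
\end{proof}

The image of $\pi_1(S)$ in $\pi_1(M)$ has finite index. Let $M'\to M$ be the
corresponding finite \'etale cover. Then $S$ maps to $M'$, and this map is
surjective on fundamental groups. Sections of a local system therefore descend
along it.

\begin{corollary}
\label{cor:descent}
The section of $\sS/\bV$ defined by a normal function over $S$ is pulled back
from $M'$. \qed
\end{corollary}

\section{The cubic of a normal function}

\subsection{Construction}

Let $\nutilde$ be a local lift to $\cV$ of a section $\nu$ of $\sS/\bV$. The
image $\phi$ of $\nabla\nutilde$ in $\Omega\otimes V^{-1}$ is a cocycle in
\eqref{eqn:curve-complex}. Its class is independent of the lift. It is the
infinitesimal invariant of Griffiths \cite{griffiths} and Green \cite{green}.

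Lift $\phi$ to a section $\tilde\phi$ of $S^2W\otimes V^{-1}$. Its differential
in \eqref{eqn:siegel-complex} lies in
$$
\ker\{\Lambda^2S^2W\to\Lambda^2\Omega\}\otimes V^{-2}
=Q\otimes\Omega\otimes V^{-2}.
$$
Define $\Phi(\nu)$ to be the image of this differential under $1\otimes\mu$. Two
lifts of $\phi$ differ by a section of $Q\otimes V^{-1}$, and coboundaries lift
to coboundaries. So, by Lemma~\ref{lem:exact}, $\Phi(\nu)$ is independent of all
choices. Together with Corollary~\ref{cor:descent}, this gives a linear map
$$
\Phi:\NF(S,\bV)\otimes_\Q\C\to H^0(M',Q\otimes R\otimes L^{-1})
$$
to the space of holomorphic sections.

\begin{proposition}
\label{prop:injective}
The map $\Phi$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\nu_1,\dots,\nu_n$ are linearly independent over $\Q$ and that
$\sum a_i\Phi(\nu_i)=0$, where the $a_i\in\C$ are not all zero. Set
$u=\sum a_i\nutilde_i$, and let $\phi$ be its cocycle. By
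Lemma~\ref{lem:exact}, we can change $\tilde\phi$ by a section of
$Q\otimes V^{-1}$ so that it becomes a cocycle in \eqref{eqn:siegel-complex}.
That complex is exact in the middle, so $\phi$ is locally a coboundary. After
changing $u$ by a section of $F^0\cV$, we may therefore assume that
$$
\nabla u\in\Omega\otimes F^0\cV.
$$

Let $s$ be a very general point of $S$ for $\nu_1,\dots,\nu_n$. Choose a
symplectic basis of $H_\C$ so that $F^1H=W_I$ at $s$, where $I=\{1,2\}$. The
cell $X_I$ has codimension $7$, so $F^1H$ stays in $X_I$ along some arc $\gamma$
through $s$. Every lagrangian in $X_I$ contains $e_1$ and $e_2$. The four
primitive classes
$$
\alpha_j=e_1\wedge e_2\wedge e_j,\qquad j=\pm3,\pm4,
$$
thus lie in $F^2\Lambda^3_0H=F^1V^\vee$ at each point of $X_I$. They define
independent linear forms on $V_\C/F^0$ there, and
$d\langle\alpha_j,u\rangle=\langle\alpha_j,\nabla u\rangle=0$ along $\gamma$.

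So $P(\gamma)$ lies in the subvariety of $\Dcheck$ on which $W\in X_I$ and the
four functions $\langle\alpha_j,\sum a_iv_i\rangle$ take given values. It has
codimension $11$. Since $\dim S=9$, this contradicts
Proposition~\ref{prop:arcs}.
\end{proof}

\subsection{Restriction to complete curves}

By Noether's theorem, $R$ surjects onto $H^0(\omega_C^{\otimes3})$. These spaces
have dimensions $16$ and $15$. The kernel $R_0$ is the line spanned by the cubic
that cuts out $C$ on the quadric.

\begin{proposition}
\label{prop:forms}
Every holomorphic section of $Q\otimes R\otimes L^{-1}$ over $M'$ lies in the
line bundle $Q\otimes R_0\otimes L^{-1}$, and it is either identically zero or
nowhere zero. In particular, the space of sections has dimension at most one.
\end{proposition}

\begin{proof}
Consider the closure of the jacobian locus in the Satake compactification of
$\cA_4$. The points that are not jacobians of smooth non-hyperelliptic curves
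form a subset of dimension $7$. The normalization of this closure in the
function field of $M'$ is thus a projective compactification of $M'$ whose
boundary has codimension $2$. Consequently, any two points of $M'$ lie on an
irreducible complete curve in $M'$.

Let $Y$ be the normalization of such a curve and $\pi:\cC\to Y$ the family of
smooth curves over it. Denote its relative dualizing sheaf by $\omega$ and the
degree of $L$ on $Y$ by $e$. Then $e>0$. Mumford's formulas \cite[\S5]{mumford}
give
$$
\omega^2=12e\quad\text{and}\quad\deg\pi_\ast\omega^{\otimes j}=(6j^2-6j+1)e.
$$
Since $S^2W$ has degree $5e$ and $S^3W$ has degree $15e$, we obtain
\begin{align*}
\deg Q&=5e-13e=-8e,\\
\deg R&=15e-(4\deg Q+e)=46e,\\
\deg R_0&=46e-37e=9e.
\end{align*}

The line bundle $Q\otimes L^{-1}$ has degree $-9e$. A non-zero section of
$\pi_\ast\omega^{\otimes3}\otimes Q\otimes L^{-1}$ over $Y$ would define an
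effective divisor on $\cC$ whose intersection number with $\omega$ is
$$
3\cdot12e-6\cdot9e<0.
$$
This is impossible because $\omega$ is nef \cite{arakelov}. So every section of
$Q\otimes R\otimes L^{-1}$ lies in $Q\otimes R_0\otimes L^{-1}$. This line
bundle has degree zero on $Y$. A section that vanishes at one point of $M'$
therefore vanishes on each complete curve through that point, and so vanishes
identically.
\end{proof}

\section{Proof of Theorem~\ref{thm:genus4}}

Propositions~\ref{prop:injective} and \ref{prop:forms} imply that $\NF(S,\bV)$
has dimension at most one. The normal function of the Ceresa cycle is a non-zero
element of it \cite{ceresa,hain:msri}. \qed

\medskip

To deduce the last assertion of Corollary~\ref{cor:cycles}, note that when $C$
has genus 4, each of $H^3(\Jac C)$ and $H^5(\Jac C)$ is, up to Tate twists, the
sum of $\Lambda^3_0H$ and $H$. The spreading argument of
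Section~\ref{sec:cycles} shows that, for very general $C$, the images of the
reduced Abel--Jacobi maps have dimension at most one. The Ceresa cycle and its
Fourier transform show that they are non-zero.

\begin{remark}
The two propositions also show that $\Phi$ of the Ceresa normal function has no
zeros. So the infinitesimal invariant of the Ceresa cycle, together with the
quadric, determines the canonical model of \emph{every} non-hyperelliptic curve
of genus 4. The corresponding statement in genus 3 is due to Collino and Pirola
\cite{collino-pirola}. Griffiths \cite{griffiths} recovered the cubic of a
general curve of genus 4 from a different normal function, the difference of its
two trigonal pencils.
\end{remark}

\end{document}
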